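\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}
\newtheorem*{NB}{N.B}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\A{\mathbb A}
\def\I{\mathscr I}
\def\hP{\widehat P}
\def\KA{{}_K\A}
\def\KV{{}_KV}
\def\KN{{}_KN}
\def\KPhi{{}_K\Phi}
\def\Kphi{{}_K\varphi}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{Hovels of almost split Kac-Moody groups without completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an almost split Kac-Moody group over a henselian ultrametric field, quasi-split over a tamely ramified extension. G. Rousseau, building on work of C. Charignon, proved that it acts strongly transitively on an ordered affine hovel, and that the associated bordered hovel embeds in the one over a splitting field. We give a short proof of this theorem. The parahoric subgroups are obtained from norms on the Lie algebra, by one argument valid for both split and almost split groups. We need neither the completed Kac-Moody groups nor a descent theorem for hovels.
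\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Hovels, also called masures, replace Bruhat-Tits buildings for Kac-Moody groups over ultrametric fields. S. Gaussent and G. Rousseau introduced them in \cite{GR08}. Rousseau then gave an axiomatic definition \cite{Ru11} and treated all split groups over all fields with a real valuation \cite{Ru16}. The difficult point is to define the fixer of a point and to decompose it. This is done inside the two completions of the group, where unipotent elements have coordinates indexed by all roots, real or imaginary. The recent self-contained account of the split case by A. H\'ebert \cite{He26} uses the same tool.

For almost split groups, C. Charignon introduced bordered hovels and proved a descent theorem \cite{Ch10}. Rousseau completed this work in \cite[Theorem 6.9 and Proposition 6.11.3]{Ru17}. Under a tameness hypothesis, he obtains a very good family of parahorics, compatible with a natural enclosure map, and hence a hovel with a strongly transitive action. Besides the split case, the proof needs Charignon's theory of families of parahorics, two applications of his descent theorem, a study of the fixers of many filters, and a Galois action on the completions. We know of no other proof.

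In this article we prove all the assertions of this result (Theorem \ref{main}) without these tools. Each point $x$ of the standard apartment defines a norm on the Lie algebra, and we declare that a unipotent element fixes $x$ when it preserves this norm. Two properties are then immediate: the fixed point set is convex, and the block diagonal part of a block triangular isometry is an isometry. Together with the Iwasawa decomposition, they give the whole theory. The same norms serve for the Levi subgroups and for the group of rational points. So only the apartment has to be descended, and this is a question about reductive groups.

We quote the structure of Kac-Moody groups over a field without valuation \cite{Ti87}, \cite{Ry02}, the definition of the split apartment \cite{Ru06}, and three statements of classical Bruhat-Tits theory, named (BT1), (BT2) and (BT3) below. No earlier result on hovels is used, except in Remark \ref{same}, where we check that our split hovel is the known one.

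Several ideas come from earlier work. The description of buildings by norms goes back to O. Goldman and N. Iwahori \cite{GI63}, and stabilizers of lattices in representations occur as auxiliary groups in \cite{GR08} and \cite{Ru16}. The change of chamber in \ref{change} and the use of sectors in \ref{key} are adapted from \cite[3.4, 4.3]{GR08}. Proposition \ref{iwa} is the usual proof of the Iwasawa decomposition \cite[7.3.1]{BT72}, \cite[3.6]{GR08}, made uniform as in H\'ebert's splitting of apartments \cite{He17}. The verification of (P7) and (P9), and the vector space structure in \ref{main}f, follow \cite[5.6, 6.9]{Ru17}. Finally, H\'ebert discovered that finitely many real walls are enough to describe intersections of apartments \cite{He20}, \cite{He22}. He deduces this from the axioms of hovels. Here a special case (\ref{enclosed}) is proved first, and the axioms are deduced from it.

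Section \ref{s1} contains the definitions. In section \ref{s2} we construct the parahoric subgroups of a valuated root datum endowed with a normed module. In section \ref{s3} we prove that they give a hovel and a bordered hovel. These results are applied to split groups in section \ref{s4} and to almost split groups in section \ref{s5}.

\section{Valuated root data and their apartments}\label{s1}

The definitions in this section are those of \cite[\S\,1, 3, 4]{Ru17}.

\subsection{Root data}\label{rd}

{\bf 1)} Let $V$ be a finite dimensional real vector space and $\Phi\subset V^*$ a system of real roots, possibly non reduced, with a finite free basis and Weyl group $W^v$. We put $V_0=\bigcap_{a\in\Phi}\ker a$. The {\it vectorial facets} are the transforms under $\pm W^v$ of the faces of the fundamental chamber $C_+$, and they are called positive or negative accordingly. The letter $C$ always denotes a vectorial chamber, of either sign. A vectorial facet $F^v$ is {\it spherical} if only finitely many roots vanish on it. Its linear span is $\langle F^v\rangle$, and $C\in F^{v*}$ means $F^v\subset\ov C$.

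{\bf 2)} Let $(G,(U_a)_{a\in\Phi},Z)$ be a generating root datum \cite[6.2.5]{Ry02}. The elements of the groups $U_a$ are the {\it root elements}. They generate a normal subgroup $G'$, and $G=G'Z$. For $u\in U_a\setminus\{1\}$ there are $u',u''\in U_{-a}$ such that $m(u)=u'uu''$ permutes the root groups according to the reflection $r_a$. These elements and $Z$ generate a group $N$ with $N/Z=W^v$. The $U_a$ with $a(C)>0$ generate a group $U(C)$. We use the following facts \cite[chap.~1 and 6]{Ry02}.

\begin{itemize}
\item[(R1)] $N\cap U(-C)U(C)=\{1\}$ and $U(-C)\cap U(C)=\{1\}$.
\item[(R2)] The group $M=M(F^v)$ generated by $Z$ and the $U_a$ with $a(F^v)=0$ inherits a generating root datum, whose objects bear an index $M$. The parabolic subgroup of $F^v$ is $P(F^v)=M\ltimes U(F^v)$, where $U(F^v)$ is its smallest normal subgroup containing the $U_a$ with $a(F^v)>0$. One has $N\cap P(F^v)=N_M$. For $C\in F^{v*}$, one has $U(C)=U_M(C)\ltimes U(F^v)$ and $P(F^v)\cap U(-C)=U_M(-C)$.
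\item[(R3)] If $\Psi\subset\Phi$ is closed and prenilpotent, the group generated by the $U_a$, $a\in\Psi$, is the product, in any order, of the $U_a$ with $a\in\Psi$ and $a/2\notin\Psi$.
\end{itemize}
We write $p\mapsto p_M$ for the projection $P(F^v)\to M$.

\subsection{Valuations and affine apartments}\label{val}

{\bf 1)} A {\it valuation} is a family of maps $\varphi_a:U_a\to\R\cup\{+\infty\}$ satisfying the following axioms, where $U_{a,k}=\{u\mid\varphi_a(u)\ge k\}$.
\begin{itemize}
\item[(V0)] Each $\varphi_a$ takes at least three values.
\item[(V1)] Each $U_{a,k}$ is a subgroup, and $U_{a,+\infty}=\{1\}$.
\item[(V2)] For $u\in U_a\setminus\{1\}$ and $v\in U_b\setminus\{1\}$, $\varphi_{r_ab}(m(u)vm(u)^{-1})=\varphi_b(v)-b(a^\vee)\varphi_a(u)$. For $z\in Z$, $\varphi_b(zvz^{-1})-\varphi_b(v)$ does not depend on $v$.
\item[(V3)] If $\{a,b\}$ is prenilpotent, $[U_{a,k},U_{b,l}]$ lies in the group generated by the $U_{pa+qb,pk+ql}$, for $p,q\in\Z_{>0}$ and $pa+qb\in\Phi$.
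\item[(V4)] If $a,2a\in\Phi$, then $\varphi_{2a}=2\varphi_a$ on $U_{2a}$.
\end{itemize}
We also put $U_{a,k+}=\{u\mid\varphi_a(u)>k\}$.

{\bf 2)} Let $\A$ be $V$ seen as an affine space. For $u\in U_a$, put $D(u)=\{x\in\A\mid a(x)+\varphi_a(u)\ge0\}$. The sets $D(u)$ with $u\ne1$ are the {\it half-apartments}, and their boundaries are the {\it walls}. The half-apartment opposite $D(u)$ is $D(u')=D(u'')$.

We call $\A$ an {\it apartment} of the root datum when it is endowed with an affine action of $N$, with linear part given by $W^v$, such that $m(u)$ is the reflection in the wall of $u$ and $nD(u)=D(nun^{-1})$. The existence of such an action implies (V2). The reflections in the walls generate a group $W^a$. We fix an apartment until the end of section \ref{s3}.

A filter $\Omega$ of subsets of $\A$ is {\it contained} in a set when this set belongs to it, and is {\it fixed} by a map when one of its members is fixed pointwise. Non empty subsets are considered as filters. We put $U_a(\Omega)=\{u\in U_a\mid\Omega\subset D(u)\}$. These groups generate a group $G(\Omega)$, and $N(\Omega)$ is the fixer of $\Omega$ in $N$. A {\it local facet} $F^l(x,F^v)$ is the germ at $x$ of the cone $x+F^v$.

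{\bf 3)} We use two results of \cite[6.4.9, 7.1.8, 7.3.4]{BT72}. The first one is a statement in rank one.
\begin{itemize}
\item[(BT1)] $N(\Omega)U_{-a}(\Omega)U_a(\Omega)=N(\Omega)U_a(\Omega)U_{-a}(\Omega)$ for any non empty set $\Omega$ and any non divisible root $a$.
\item[(BT2)] If $\Phi$ is finite, then $G=G(F^l_1)\,N\,G(F^l_2)$ for any two local facets.
\end{itemize}
They are stated there for $V_0=\{0\}$. This makes no difference: for a finite root system, $V$ is the direct sum of $V_0$ and the span of the coroots, and $N\cap G'$, being generated by the $m(u)$, acts only on the second summand.

\subsection{Enclosures, facets and chimneys}\label{encl}

An {\it enclosed set} is a finite intersection of half-apartments. The various {\it enclosure maps} $cl$ of \cite[3.6]{Ru17} are defined by adding to the walls some auxiliary (ghost or imaginary) walls. We fix any $N$-equivariant map $cl$ on filters with the following property, which they all share:
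\begin{center}
$cl(\Omega)$ contains $\Omega$, and every enclosed set containing $\Omega$ contains $cl(\Omega)$.
\end{center}
The largest such map is written $cl^\#$.

The {\it facet} attached to a local facet $F^l$ is a certain filter between $F^l$ and $cl(F^l)$. A {\it chimney} is a filter $cl(F^l+\ov{F^v})$, and it is {\it splayed} if $F^v$ is spherical. Its {\it germ} $\g R$ consists of the sets containing $cl(F^l+\xi+\ov{F^v})$ for some $\xi\in\ov{F^v}$. Omitting $cl$ in this definition gives the {\it local germ} $\g R^l$. An enclosed set contains $\g R$ as soon as it contains $\g R^l$.

We say that a filter is {\it narrow} if it lies on one (closed) side of every hyperplane of direction $\ker a$, $a\in\Phi$. Points and segment germs are narrow. So are local facets and local germs of chimneys, because a root has a constant sign on a vectorial facet.

\subsection{Bordered apartments and families of parahorics}\label{bord}

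{\bf 1)} A {\it bordered apartment} $\ov\A$ is a disjoint union of {\it fa\c cades} $\A_{F^v}$, one for each vectorial facet. In the {\it strong} type, $\A_{F^v}$ is a copy of $\A$. In the {\it essential} type, it is $\A/\langle F^v\rangle$. The {\it injective} type is the essential one, except that $\A_{V_0}=\A$. We fix a type and write $pr_{F^v}:\A\to\A_{F^v}$ for the natural map. The group $N$ acts on $\ov\A$, and $\A_{F^v}$ is an apartment for $M(F^v)$.

Let $x=pr_{F^v}(\tilde x)$. The group $G(x)$ is generated by the $U_a$ with $a(F^v)>0$ and the $U_a(\tilde x)$ with $a(F^v)=0$. It is the group $G(\Omega)$ of a narrow filter, namely the germ at infinity of $\tilde x+F^v$. If $F^v\subset\ov{F_1^v}$, then $pr_{F_1^v}(x)=pr_{F_1^v}(\tilde x)$ is well defined, and we put
$$\ov{x+F_1^v}=\bigcup_{F^v\subset\ov{F_2^v}\subset\ov{F_1^v}}pr_{F_2^v}\bigl(\tilde x+\ov{F_1^v}+\langle F_2^v\rangle\bigr).$$

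{\bf 2)} Let $(Q(x))_{x\in\ov\A}$ be a family of subgroups of $G$. For a set $\Omega$, $Q(\Omega)$ is the intersection of the $Q(x)$, $x\in\Omega$. For a filter, it is the union of the groups of its members. The family is a {\it very good family of parahorics} if the following holds for all $F^v$, all $x\in\A_{F^v}$ and all spherical $F_1^v$ with $F^v\subset\ov{F_1^v}$.
\begin{itemize}
\item[(P1)] $U(F^v)\subset Q(x)\subset P(F^v)$.
\item[(P2)] $N(x)\subset Q(x)$.
\item[(P3)] $G(x)\subset Q(x)$.
\item[(P4)] $nQ(x)n^{-1}=Q(nx)$ for $n\in N$.
\item[(P5)] $Q(x)\cap N=N(x)$.
\item[(P6)] $Q(x)=N(x)G(x)U(F^v)$ if $F^v$ is spherical.
\item[(P7)] $NQ(x)\cap NP(F_1^v)=NQ(\{x,pr_{F_1^v}(x)\})$.
\item[(P8)] $Q(x)=(Q(x)\cap U(C))\,(Q(x)\cap U(-C))\,N(x)$ for $C\in F^{v*}$.
\item[(P9)] $Q(x)\cap P(F_1^v)=Q(\ov{x+F_1^v})$.
\item[(P10)] $Q(]x,y])\subset Q(x)$ for every preordered segment $[x,y]$ of $\A_{F^v}$ with $y\ne x$.
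\end{itemize}
Here a segment is {\it preordered} if its direction lies in a vectorial facet. The family is {\it compatible with $cl$} if $Q(\Omega)\cap U(\pm C)\subset Q(cl(\Omega))$ for every filter $\Omega$ in a fa\c cade $\A_{F^v}$ and every $C\in F^{v*}$, the enclosure being taken in this fa\c cade.

{\bf 3)} The {\it bordered hovel} $\ov\I$ of the family is the quotient of $G\times\ov\A$ in which $(g,x)$ and $(h,y)$ are identified when $y=nx$ and $g^{-1}hn\in Q(x)$ for some $n\in N$. The {\it hovel} $\I$ is defined in the same way with $\A$. It follows formally from (P2), (P4) and (P5) that $\ov\A$ embeds in $\ov\I$, that $Q(x)$ is the fixer of $x$, and that $gx\in\ov\A$ if and only if $g\in NQ(x)$. The same holds for $\I$.

\subsection{Ordered affine hovels}\label{axioms}

An {\it ordered affine hovel of type $(\A,cl)$} is a set covered by subsets called apartments, such that:
\begin{itemize}
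\item[(MA1)] Each apartment is identified with $\A$, up to composition with $W^a$. The bijections between apartments which respect these identifications are the {\it Weyl isomorphisms}.
\item[(MA2)] Let $\Omega$ be a point, a germ of an open preordered segment, a generic ray or a solid chimney in an apartment $A$. If an apartment $A'$ contains $\Omega$, it contains $cl(\Omega)$, and some Weyl isomorphism $A\to A'$ fixes $cl(\Omega)$.
\item[(MA3)] If $\g R$ is the germ of a splayed chimney and $F$ is a facet or the germ of a solid chimney, then some apartment contains $\g R$ and $F$.
\item[(MA4)] For such $\g R$ and $F$, the conclusion of (MA2) holds for $\Omega=\g R\cup F$.
\item[(MAO)] If $A$ and $A'$ contain the ends of a preordered segment of $A$, this segment is also the segment joining them in $A'$.
\end{itemize}
A ray is {\it generic} if its direction lies in a spherical facet. We need not define solid chimneys, as our proofs apply to all chimneys. A group of automorphisms is {\it strongly transitive} if the isomorphisms in (MA2) and (MA4) can be chosen in it. An automorphism is {\it vectorially Weyl} if the maps it induces between apartments, read in $\A$, preserve the walls and are affine with linear part in $W^v$.

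\section{Normed modules and parahoric subgroups}\label{s2}

The {\it cells} of a finite set of walls are the closures of the connected components of the complement of their union. A narrow filter is always contained in a cell.

\begin{prop}[Iwasawa decomposition]\label{iwa}
Let $C$ be a chamber and $g\in G$. There is a finite set of walls such that, for each cell $\sigma$, one has $g=unh$ with $u\in U(C)$, $n\in N$ and $h\in G(\sigma)$. If $g\in G'$, one may choose $n$ acting as an element of $W^a$.

In particular $G=U(C)\,N\,G(\Omega)$ for every narrow filter $\Omega$.
\end{prop}

\begin{proof}
The property holds for $g=1$ and is preserved under left multiplication by $ZU(C)$. Consider the elements $m=m(v)$, with $v\in U_a\setminus\{1\}$ and $a$ simple for $C$. Together with $ZU(C)$ they generate $G$, and together with $U(C)$ they generate $G'$. So it is enough to pass from $g$ to $mg$.

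Let $g=unh$ be the decomposition for a cell $\sigma$, and let $F^v$ be the panel of $C$ in $\ker a$. Write $u=u_1u_a$ with $u_1\in U(F^v)$ and $u_a\in U_a$. If $u_a\ne1$, write also $u_a=v_1m(u_a)v_2$, where $v_1,v_2\in U_{-a}$ and $D(v_2)$ is opposite $D(u_a)$. Then
$$mg=(mu_1m^{-1})\,(mn)\,(n^{-1}u_an\,h)=(mu_1v_1m^{-1})\,(m\,m(u_a)\,n)\,(n^{-1}v_2n\,h).$$
In both expressions the first factor lies in $U(C)$, since $m$ normalizes $U(F^v)$. The first expression is suitable on $\sigma\cap n^{-1}D(u_a)$, and the second one on $\sigma\cap n^{-1}D(v_2)$. So we add at most one wall for each cell.
\end{proof}

\begin{NB}
Moving $n$ to the left, we may also write $g=nuh$ with $u\in U(C')$, for the chamber $C'=n^{-1}C$, which has the same sign as $C$.
\end{NB}

\begin{defi}\label{module}
A {\it normed module} is a $\Z[G]$-module $E$, with a decomposition $E=\bigoplus_{\mu\in V^*}E_\mu$ as an abelian group and with functions $\omega_x:E\to\R\cup\{+\infty\}$ for $x\in\A$, such that:
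\begin{itemize}
\item[(N1)] $\omega_x(e)=+\infty$ if and only if $e=0$, and $\omega_x(e-e')\ge\min(\omega_x(e),\omega_x(e'))$. If $e$ has components $e_\mu$ and $v\in V$, then $\omega_{x+v}(e)=\min_\mu(\omega_x(e_\mu)+\mu(v))$.
\item[(N2)] $\omega_{nx}(ne)=\omega_x(e)$ for $n\in N$.
\item[(N3)] For $a\in\Phi$, one has $E_a\ne\{0\}$. For $u\in U_a$, one has $(u-1)E_\mu\subset\bigoplus_{j\ge1}E_{\mu+ja}$, and $u$ preserves $\omega_x$ when $x\in D(u)$.
\end{itemize}
\end{defi}

We assume that such a module is given until the end of section \ref{s3}. For $g\in G'$ we put
$$X(g)=\{x\in\A\mid\omega_x\circ g=\omega_x\}.$$
Clearly $X(gh^{-1})\supset X(g)\cap X(h)$, and $X(ngn^{-1})=nX(g)$ for $n\in N$.

\begin{lemm}\label{basic}
a) The set $X(g)$ is closed, convex and stable under translation by $V_0$. If $g\in U(C)$, it is non empty and stable under translation by $\ov C$.

b) If $u$ is a root element, then $X(u)=D(u)$.

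c) Let $\xi\in V$ and let $g$ be a product of root elements whose roots satisfy $a(\xi)\ge0$. Let $g_\xi$ be obtained by erasing the factors with $a(\xi)>0$. Then $X(g)\subset X(g_\xi)$. In particular $X(u)\subset X(u_M)$ for $M=M(F^v)$, $C\in F^{v*}$ and $u\in U(C)$.

d) Let $g=g_1\cdots g_r$. Suppose that for each $i$ there is $\xi_i\in V$ such that $g_i$ is a product of root elements with $a(\xi_i)=0$, while $g_{i+1},\dots,g_r$ are products of root elements with $a(\xi_i)>0$. Then $X(g)=\bigcap_iX(g_i)$.
\end{lemm}

\begin{proof}
a) By (N1), $x\in X(g)$ if and only if $\omega_x((g^{\pm1}e)_\lambda)\ge\omega_x(e)$ for all $\lambda,\mu$ and all $e\in E_\mu$. When the component $(g^{\pm1}e)_\lambda$ is not zero, this is an affine inequality in $x$ with linear part $\lambda-\mu$. By (N3), $\lambda-\mu$ is a sum of roots, and these roots are positive on $C$ if $g\in U(C)$. In that case $X(g)$ also contains every point far enough in the direction of $C$, since $g$ is a finite product of root elements.

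b) Suppose $u\in U_a$ and $x\in X(u)\setminus D(u)$. Then $u'$ and $u''$ preserve $\omega_x$, hence so does $m(u)$. By (N2), $\omega_{m(u)x}=\omega_x$. Evaluating on $E_a$ gives $a(m(u)x)=a(x)$. So $x$ is on the wall of $u$, a contradiction.

c) For $e\in E_\mu$, the vector $g_\xi^{\pm1}e$ is the sum of the components $(g^{\pm1}e)_\lambda$ with $\lambda(\xi)=\mu(\xi)$. So the inequalities defining $X(g_\xi)$ are among those defining $X(g)$.

d) By c), $X(g)\subset X(g_1)$, hence $X(g)=X(g_1)\cap X(g_2\cdots g_r)$. We conclude by induction.
\end{proof}

\begin{NB}
1) Let $c_1,\dots,c_r$ be pairwise non proportional linear forms, all positive on a vector $\eta$. Choose $\xi$ such that the numbers $t_i=c_i(\xi)/c_i(\eta)$ are distinct, and order the forms by increasing $t_i$. Then $\xi_i=\xi-t_i\eta$ satisfies $c_i(\xi_i)=0<c_j(\xi_i)$ for $j>i$, as needed in d). We call this a {\it convex order}.

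2) The module $E$ is also a normed module for each $M=M(F^v)$. For $g\in M'$, the set $X(g)$ is stable under $\langle F^v\rangle$ by a), so it may be considered in $\A_{F^v}$. In this section and the next, $E$ is used only through the above properties of the sets $X(g)$. Hence all results apply to $M$ acting on the fa\c cade $\A_{F^v}$.
\end{NB}

For a non empty set $\Omega\subset\A$ we put
$$U_\Omega(C)=\{u\in U(C)\mid\Omega\subset X(u)\},\qquad P_C(\Omega)=N(\Omega)\,U_\Omega(-C)\,U_\Omega(C).$$

\begin{lemm}\label{change}
The set $P_C(\Omega)$ depends only on the sign of $C$. It is stable under right multiplication by $N(\Omega)$, by $G(\Omega)$, and by $U_\Omega(C')$ for every chamber $C'$ of this sign.
\end{lemm}

\begin{proof}
It is enough to compare two chambers $C,C'$ adjacent along a panel $F^v\subset\ker a$, with $a$ non divisible and $a(C)>0$. The two groups $R^\pm=\{u\in U(\pm F^v)\mid\Omega\subset X(u)\}$ are normalized by $U_a(\Omega)$ and $U_{-a}(\Omega)$. By (R2) and \ref{basic}b,c we have $U_\Omega(\pm C)=U_{\pm a}(\Omega)R^\pm$ and $U_\Omega(\pm C')=U_{\mp a}(\Omega)R^\pm$. So (BT1) gives
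$$P_C(\Omega)=N(\Omega)U_{-a}(\Omega)U_a(\Omega)R^-R^+=N(\Omega)U_a(\Omega)U_{-a}(\Omega)R^-R^+=P_{C'}(\Omega).$$
Stability under the groups $U_\Omega(C')$ follows. It implies stability under $G(\Omega)$, as each root is positive on some chamber of the given sign. Finally $P_C(\Omega)n=P_{n^{-1}C}(\Omega)$ for $n\in N(\Omega)$.
\end{proof}

\begin{prop}\label{para}
For $x\in\A$, the set $\hP(x)=P_C(x)$ is a group. It does not depend on $C$ and it contains $G(x)$. If $n\in N$, $u\in U(C)$ and $nu$ or $un$ lies in $\hP(x)$, then $nx=x$ and $x\in X(u)$.
\end{prop}

\begin{proof}
Suppose $nu=n_1v_1u_1$ with $n_1\in N(x)$, $v_1\in U_x(-C)$ and $u_1\in U_x(C)$. Then $n_1^{-1}n=v_1(u_1u^{-1})$, and (R1) gives $n=n_1$, $v_1=1$ and $u=u_1$. This proves the last assertion for $nu$.

Now let $v\in U_x(-C)$. By \ref{iwa}, $v=nuh$ with $h\in G(x)$, $u\in U(C')$ and $C'$ of the sign of $C$. By \ref{change}, $nu=vh^{-1}\in P_C(x)=P_{C'}(x)$. So $n\in N(x)$ and $u\in U_x(C')$, and \ref{change} shows that $P_C(x)$ is stable under right multiplication by $v$. Hence $P_C(x)$ is the group generated by $N(x)$, $U_x(C)$ and $U_x(-C)$. This description is symmetric in $C$ and $-C$. The assertion for $un$ follows by taking inverses.
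\end{proof}

The family $\hP$ satisfies (P2), (P4) and (P5) on $\A$. Let $\I$ be its hovel. By \ref{para}, for $u\in U(C)$ and $x\in\A$,
\begin{equation}\label{star}
ux\in\A\iff ux=x\iff x\in X(u).
\end{equation}

\begin{prop}\label{enclosed}
For $u\in U(C)$, the set $X(u)$ is enclosed. If $u\in U(F^v)$, the roots of the half-apartments containing $X(u)$ are strictly positive on $F^v$.
\end{prop}

\begin{proof}
Apply \ref{iwa} to $u$ and the opposite chamber $-C$. Let $\sigma$ be a cell, with $u=vnh$, $v\in U(-C)$ and $h\in G(\sigma)$. By \ref{para}, a point $x\in\sigma$ lies in $X(u)$ if and only if $nx=x$ and $x\in X(v)$.

Suppose that $X(u)$ meets the interior $\sigma^\circ$ of $\sigma$. As $X(u)$ is stable under $\ov C$, the intersection has interior points. So $n$ acts trivially and $X(u)\cap\sigma=X(v)\cap\sigma$. Let $x\in X(u)\cap\sigma^\circ$ and let $\xi\in C$ be small. Then $x-\xi\in X(v)\cap\sigma\subset X(u)$, so $X(u)$ contains the neighbourhood $x-\xi+C$ of $x$. Thus $X(u)\cap\sigma^\circ$ is open and closed in $\sigma^\circ$, and $\sigma\subset X(u)$.

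Being the closure of its interior, $X(u)$ is therefore a union of cells. A convex union of cells is an intersection of half-spaces bounded by the given walls. So $X(u)$ is enclosed.

If $u\in U(F^v)$, then $X(u)$ is stable under $\ov C$ for every $C\in F^{v*}$. So the root $a$ of a half-apartment containing $X(u)$ is positive on all these chambers. This gives $a(F^v)\ge0$, and it excludes $a(F^v)=0$, since $r_a$ would then permute these chambers.
\end{proof}

The next result shows in particular that $\hP$ does not depend on $E$.

\begin{prop}\label{unique}
Let $(Q(x))_{x\in\A}$ be a family of subgroups with $G(x)\subset Q(x)$. Suppose that, for $C=C_+$ and $C=-C_+$:

(i) $Q(x)=N(x)\,(Q(x)\cap U(-C))\,(Q(x)\cap U(C))$ for all $x$;

(ii) for $u\in U(C)$, the set $\{x\mid u\in Q(x)\}$ is closed and stable under translation by $C$.

\noindent Then $Q=\hP$.
\end{prop}

\begin{proof}
The family $\hP$ satisfies these hypotheses. Let $Q$ and $Q'$ be two such families. By (i) and (R1), the last assertion of \ref{para} holds for them: if $v\in U(\pm C_+)$ and $vn\in Q(x)$, then $n\in N(x)$ and $v\in Q(x)$.

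Let $C=\pm C_+$, $u\in U(C)$, $\xi\in C$ and $x_t=x+t\xi$. The sets $\{t\mid u\in Q(x_t)\}$ and $\{t\mid u\in Q'(x_t)\}$ are defined by $t\ge s$ and $t\ge s'$, for some $s,s'\in\R\cup\{-\infty\}$. By (i) it is enough to prove $s=s'$. Suppose $s'<s$. By \ref{iwa} there is $t\in\,]s',s[$ such that $u=vnh$ with $v\in U(-C)$ and $h\in G([x_t,x_s])$. From $vn\in Q'(x_t)$ we get $n\in N(x_t)$. From $vn\in Q(x_s)$ we get $v\in Q(x_s)$, hence $v\in Q(x_t)$ by (ii). So $u\in Q(x_t)$, a contradiction.
\end{proof}

\section{The hovel and the bordered hovel}\label{s3}

The {\it apartments} of $\I$ are the sets $g\A$, for $g\in G$ or equivalently $g\in G'$.

\begin{prop}\label{key}
Let $F$ be a narrow filter and $g\in G$ with $gF\subset\A$. There is a set $S\in F$, with $gS\subset\A$, which has the following property. For every chamber $C$ one can write $g=nvu$, with $n\in N$, $v\in U(-C)$ and $u\in U(C)$, in such a way that
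$$(S+\ov C)\cap g^{-1}\A\subset X(v)\cap X(u).$$
\end{prop}

\begin{proof}
We may treat the two signs of $C$ separately and intersect the two sets $S$. By \ref{iwa}, $g=n_0v_0h$ with $v_0\in U(-C')$, $C'$ of the given sign, $h\in G(\sigma)$ and $\sigma\in F$. Put $S=\sigma\cap g^{-1}\A$. The element $v_0$ maps $S$ into $\A$, so $v_0\in U_S(-C')$ by (\ref{star}). By \ref{change}, $v_0h\in P_{C'}(S)=P_C(S)$. So $g=nvu$ with $v\in U_S(-C)$ and $u\in U_S(C)$. Now $u$ fixes $S+\ov C$. Hence $v$ maps $(S+\ov C)\cap g^{-1}\A$ into $\A$, and fixes it by (\ref{star}).
\end{proof}

\begin{theo}\label{hovel}
For every enclosure map $cl$, the set $\I$ is an ordered affine hovel of type $(\A,cl)$. The group $G$ acts on it strongly transitively, by vectorially Weyl automorphisms.
\end{theo}

\begin{proof}
{\bf 1) Axiom (MA1).} Let $g\in G'$ stabilize $\A$, and write $g=nvu$ as in \ref{key}. The set $X(v)$ contains a translate of $\ov C$ and is stable under $-\ov C$, so it is $\A$. Then $u$ stabilizes $\A$, and fixes it by (\ref{star}). Thus $g$ acts affinely on $\A$. By \ref{iwa} and (\ref{star}) it agrees on a cell with an element of $W^a$, hence it does so everywhere. Conversely every element of $W^a$ is induced by $G'$. So the maps $g:\A\to g\A$, for $g\in G'$, give the required identifications, and $G'$ acts by Weyl isomorphisms. As $G'$ is normal and $G=G'N$, the group $G$ acts by vectorially Weyl automorphisms.

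{\bf 2) Axioms (MA2), (MA4), (MAO) and strong transitivity.} We may suppose $A=\A$ and $A'=g^{-1}\A$. In the situation of \ref{key}, the element $(vu)^{-1}\in G'$ induces a Weyl isomorphism $A\to A'$. It fixes the set $X(v)\cap X(u)$, which is enclosed by \ref{enclosed}. So it fixes the enclosure of every filter contained in $(S+\ov C)\cap A'$. It remains to choose $F$ and $C$.

For a point or a segment germ, $F$ is this filter and $C$ is arbitrary. For a generic ray, or for the two ends of a preordered segment, $F$ is the origin and $\ov C$ contains the direction. In the second case the isomorphism is affine and fixes a convex set containing both ends, which gives (MAO). For a chimney $cl(F^l+\ov{F^v})$ we take $F=F^l$ and $C\in F^{v*}$.

For (MA4), $F$ is the local facet or the local germ attached to the second filter. Let $F^v$ be the spherical direction of $\g R$, and let $y\in S$. The filter $\g R^l$ is narrow, and only finitely many roots vanish on $F^v$. So there is $C\in F^{v*}$ such that $a\ge a(y)$ on $\g R^l$ for all roots $a$ with $a(F^v)=0$ and $a(C)>0$. The other simple roots of $C$ are positive on $F^v$, so they satisfy the same inequality. Hence $\g R^l\subset y+\ov C\subset S+\ov C$.

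{\bf 3) Axiom (MA3).} For $i=1,2$, let $\g R_i$ be the germ of the chimney $cl(F_i^l+\ov{F_i^v})$, with $F_1^v$ spherical. The case of a facet is covered by $F_2^v=V_0$. Let $R_i$ be the group of elements fixing some enclosed set which contains $\g R_i$. It is enough to prove that $G=R_1NR_2$ for all such pairs. Indeed, if $g=r_1nr_2$, the apartment $r_1\A$ contains $\g R_1$ and $g\g R_2$.

We have $G(\g R_i^l)\subset R_i$, and $U(F_1^v)\subset R_1$ by \ref{enclosed}. Put $M=M(F_1^v)$. By \ref{iwa} and (R2), $G=U(F_1^v)\,M\,N\,G(\g R_2^l)$. As we may replace $\g R_2$ by its transforms under $N$, it is enough to prove $M\subset R_1NR_2$.

The root system of $M$ is finite. So its roots with $a(F_2^v)\ge0$ define a parabolic subgroup $M_2\ltimes U_2$ of $M$, and $U_2$ is generated by root groups with $a(F_2^v)>0$. By \ref{iwa} in $M$, any $m\in M$ can be written $m=hnm_2u_2$, with $h\in G_M(F_1^l)$, $n\in N_M$, $m_2\in M_2$ and $u_2\in U_2$. By (BT2), $m_2\in G_{M_2}(n^{-1}F_1^l)\,N\,G_{M_2}(F_2^l)$. Hence
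$$m\in G_M(F_1^l)\;N\;G_{M_2}(F_2^l)\,U_2\subset G(\g R_1^l)\,N\,G(\g R_2^l).\qedhere$$
\end{proof}

\begin{prop}\label{thick}
Every wall bounds three half-apartments of $\I$ which meet pairwise in this wall. Let $a$ be non divisible, and let $\g c$ be a chamber of $\A$, on the side $a+k\ge0$ of a wall $\{a+k=0\}$, with a panel $\g p$ in this wall. The other chambers of $\I$ covering $\g p$ are in bijection with $U_{a,k}/U_{a,k+}$.
\end{prop}

\begin{proof}
For the wall of $u$, take $D(u)$, the opposite half-apartment $D(u')$, and $uD(u')$. By (\ref{star}), the last one meets $\A$ exactly in the wall.

Root elements and elements of $U(C)$ have enclosed fixed point sets in $\A$, so we may argue with local facets. Write $\g p=F^l(x,F^v)$, $\g c=F^l(x,C)$ and $\g c'=F^l(x,C')$, where $C$ and $C'$ are adjacent along $F^v$. By \ref{key}, a chamber covering $\g p$ has the form $g\g d$, where $g$ fixes $\g p$ and $\g d\in\{\g c,\g c'\}$. Write $g=unh$ with $u\in U(C)$ and $h\in G(\g d)$. Then $un$ fixes $\g p$, so $u$ and $n$ fix $\g p$ and $x$. Thus $n$ permutes $\g c$ and $\g c'$. By \ref{basic}, $u=u_au_1$, where $u_a\in U_{a,k}$ and $u_1\in U(F^v)$ fixes $x+\ov C$ and $x+\ov{C'}$. So $g\g d$ is $\g c$ or $u_a\g c'$.

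Finally, by (\ref{star}), $u_a\g c'$ lies in $\A$ if and only if $u_a$ fixes $\g c'$, that is if and only if $u_a\in U_{a,k+}$.
\end{proof}

We now extend the family $\hP$ to $\ov\A$. For $x\in\A_{F^v}$ and $M=M(F^v)$, we put
$$\hP(x)=\hP_M(x)\ltimes U(F^v),$$
where $\hP_M(x)$ is the group given by \ref{para} for $M$ acting on $\A_{F^v}$.

\begin{lemm}\label{starbar}
Let $x=pr_{F^v}(\tilde x)$, $C\in F^{v*}$ and $u\in U(C)$. Then
$$u\in N\hP(x)\iff u\in\hP(x)\iff\tilde x\in X(u_M).$$
\end{lemm}

\begin{proof}
If $u=np$ with $p\in\hP(x)$, then $n\in N\cap P(F^v)=N_M$. So $n^{-1}u_M\in\hP_M(x)$, and $\tilde x\in X(u_M)$ by \ref{para}. The other implications are clear.
\end{proof}

\begin{theo}\label{verygood}
The family $(\hP(x))_{x\in\ov\A}$ is a very good family of parahorics. It is compatible with every enclosure map.
\end{theo}

\begin{proof}
Axioms (P1) to (P5) and (P8) follow from \ref{para} and (R2). Compatibility follows from (R2) and from \ref{enclosed} applied to $M$.

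If $F^v$ is spherical, we write the elements of $U_M(\pm C)$ as products in a convex order, using (R3). By \ref{basic}b,d, those which lie in $\hP(x)$ lie in $G(x)$. This is (P6).

For (P10), let $g\in\hP_M(]x,y])$. We apply \ref{key} in $M$ to the germ at $x$ of $]x,y]$ and get $g=nvu$. The elements $v$ and $u$ fix this germ, hence so does $n$. All three have closed fixed point sets in the fa\c cade, so they fix $x$.

For (P7) and (P9), put $M_1=M(F_1^v)$ and $\Sigma=\ov{x+F_1^v}$. Let $g\in N\hP(x)\cap P(F_1^v)$. By \ref{iwa} in $M_1$, we have $g=nuh$ with $n\in N_{M_1}$, $h\in G_{M_1}(\tilde x)$ and $u\in U(C)$ for some $C\in F_1^{v*}$. The roots of $M_1$ vanish on $\langle F_1^v\rangle$, so $h\in\hP(\Sigma)$. Hence $u\in N\hP(x)$, and $\tilde x\in X(u_M)$ by \ref{starbar}. Let $F^v\subset\ov{F_2^v}\subset\ov{F_1^v}$ and $M_2=M(F_2^v)$. By \ref{basic}, $X(u_{M_2})$ contains $X(u_M)$ and is stable under $\ov C+\langle F_2^v\rangle$. So $u\in\hP(\Sigma)$ by \ref{starbar}, and $g\in n\hP(\Sigma)$. If moreover $g\in\hP(x)$, then $n$ fixes $x$. Its linear part fixes $\langle F_1^v\rangle$, so $n$ fixes $\Sigma$ and $g\in\hP(\Sigma)$.

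This gives the inclusions from left to right in (P7) and (P9). The reverse inclusions follow from (P1), since $\Sigma$ contains $x$ and $pr_{F_1^v}(x)$.
\end{proof}

\begin{prop}\label{levi}
Let $F^v$ be a vectorial facet and $M=M(F^v)$.

a) The map $pr_{F^v}$ extends uniquely to a $P(F^v)$-equivariant map $\I\to\ov\I$. One has $n\circ pr_{F^v}=pr_{nF^v}\circ n$ for $n\in N$.

b) The subset $M\A$ of $\I$ is the hovel of $M$ with apartment $\A$. If $F^v$ is spherical, it is therefore the Bruhat-Tits building of $M$ with apartment $\A$.
\end{prop}

\begin{proof}
By \ref{iwa}, $\I=P(F^v)\A$. Suppose that $g\in P(F^v)$ maps $x\in\A$ to $y\in\A$. Write $g=unh$ with $u\in U(C)$, $C\in F^{v*}$, $n\in N_M$ and $h\in G_M(x)$. By (\ref{star}), $nx=y\in X(u)\subset X(u_M)$. So $g$ maps $pr_{F^v}(x)$ to $pr_{F^v}(y)$, which proves a). If $g\in M$, then $u\in M$, so $gx=y$ also holds in the hovel of $M$. This proves b), the last assertion being (P6) together with the definition of the building \cite[7.4.1]{BT72}.
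\end{proof}

\section{The hovel of a split Kac-Moody group}\label{s4}

\subsection{The adjoint module}\label{adjoint}

{\bf 1)} Let $L$ be a field with a non trivial real valuation $\omega$. Let $\g G$ be the split Kac-Moody group \cite{Ti87} of a root generating system $\mathcal S$ with cocharacter lattice $Y$. The group $G=\g G(L)$ has a generating root datum, with $Z=T=Y\otimes L^*$ and $U_\alpha=x_\alpha(L)$. It is valuated by $\varphi_\alpha(x_\alpha(r))=\omega(r)$.

As in \cite[3.5, 6.6]{Ru17}, we take $V=(Y'\otimes\R)/V_{00}$. Here $Y\to Y'$ is a morphism from $\mathcal S$ to a root generating system with the same matrix and with free simple roots, and $V_{00}$ is a subspace on which the roots vanish. Then $V$ carries an apartment $\A$ \cite[2.9]{Ru06}. The element $y\otimes r\in T$ acts as the translation by $-\omega(r)y$, and the elements $m(x_\alpha(1))$ fix the origin.

{\bf 2)} The Kac-Moody algebra has a $\Z$-form $\g g_\Z$. It is a free $\Z$-module, graded by the root lattice and stable under the operators $(\mathrm{ad}\,e_\alpha)^j/j!$. The group $G$ acts on $E=\g g_\Z\otimes L$ \cite[7.4, 9.5]{Ry02}: $x_\alpha(r)$ acts as $\sum_jr^j(\mathrm{ad}\,e_\alpha)^j/j!$, and $t\in T$ multiplies $E_\mu$ by $\mu(t)$. We choose a basis $(b_i)$ of $\g g_\Z$, with $b_i$ homogeneous of degree $\mu_i$, and we put
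$$\omega_x\Bigl(\sum r_ib_i\Bigr)=\min_i\bigl(\omega(r_i)+\mu_i(x)\bigr).$$

This is a normed module. Axiom (N1) is clear, and (N3) follows from the formula for $x_\alpha(\pm r)$. Axiom (N2) holds for $t\in T$ because $\mu(tx)=\mu(x)-\omega(\mu(t))$. It holds for $m(x_\alpha(1))$ because this element is induced by an automorphism of $\g g_\Z$ which sends degree $\mu$ to degree $r_\alpha\mu$. These elements and $T$ generate $N$.

So sections \ref{s2} and \ref{s3} apply. We obtain a very good family $\hP$, a hovel $\I_L$ and a bordered hovel $\ov\I_L$.

\begin{rema}\label{same}
These objects are those of \cite[\S\,5]{Ru17}. If $\mathcal S$ has free simple roots and $V=Y\otimes\R$, the family defined with the completions satisfies the hypotheses of \ref{unique} \cite[4.5, 4.14]{Ru16}, so it is $\hP$. In general, and in each Levi subgroup, the group attached there to $x$ is generated by $N(x)$ and by two unipotent subgroups, defined by embedding $\mathcal S$ in a system with free simple roots. These are our groups $U_x(\pm C_+)$, since by \ref{unique} we may take for $E$ the Lie algebra of the larger system. This remark is not used in the sequel.
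\end{rema}

\section{The hovel of an almost split Kac-Moody group}\label{s5}

\subsection{The situation}\label{sit}

{\bf 1)} Let $K$ be a field with a non trivial real valuation $\omega$ which extends uniquely to every separable algebraic extension. We write $\mathcal O$, $\g m$ and $\kappa$ for its ring of integers, its maximal ideal and its residue field. Let $\g G$ be an almost split Kac-Moody group over $K$ \cite{Ry02}. We assume:
\begin{center}
(TRQS)\quad $\g G$ is quasi-split over a finite tamely ramified Galois extension $K'$ of $K$.
\end{center}
Let $\g S$ be a maximal $K$-split torus and $\g T\supset\g S$ a maximal torus defined over $K$. Let $L\supset K'$ be a finite Galois extension of $K$ which splits $\g G$ and $\g T$, and put $\Gamma=\mathrm{Gal}(L/K)$.

We keep the notations of \ref{adjoint} for $G=\g G(L)$. As in \cite[6.6]{Ru17}, the data defining $V$ are supposed compatible with the star action of $\Gamma$. Thus $\Gamma$ acts linearly on $V$, compatibly with its actions on $Y$, on the roots and on the coroots, and it permutes the positive chambers. For $\gamma\in\Gamma$ and $\alpha\in\Phi$, there is $c\in L^*$ such that $\gamma(x_\alpha(r))=x_{\gamma\alpha}(c\,\gamma(r))$.

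{\bf 2)} We recall the relative theory of \cite[chap.~12]{Ry02}. The anisotropic kernel $\g Z\supset\g T$ is a reductive $K$-group, quasi-split over $K'$, and $\g Z(L)$ is the Levi subgroup of a spherical facet. Let $\KV$ be the space of $\Gamma$-fixed vectors of $V$ on which the roots of $\g Z$ vanish, and let ${}_K\alpha$ be the restriction of $\alpha$ to $\KV$. For a suitable choice of $C_+$, the distinct non zero restrictions of the simple roots form a free family $\Pi$. A subfamily $\Pi_{re}$ is the basis of the system $\KPhi$ of real relative roots, with fundamental chamber $C_K$.

For $a\in\KPhi$, the set $\Phi_a=\{\alpha\in\Phi\mid{}_K\alpha\in\{a,2a\}\}$ is finite, non empty, closed and prenilpotent. Put $V_a=\g G(K)\cap\prod_{\alpha\in\Phi_a}U_\alpha$. Then $(\g G(K),(V_a)_{a\in\KPhi},\g Z(K))$ is a generating root datum. Its objects bear an index $K$. Its group $\KN$ lies in $N\g Z(L)$, and $nz\in\KN$ acts on $\KV$ as $n$ does.

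For $a\in\Pi_{re}$, the group $\g Z$ and the $U_{\pm\alpha}$, $\alpha\in\Phi_a$, generate a reductive $K$-group $\g H_a$, again the Levi subgroup of a spherical facet. In $\g H_a$, the torus $\g S$ is maximal $K$-split, its centralizer is $\g Z$, and the relative root groups are $V_{\pm a}$ and possibly $V_{\pm2a}$.

\subsection{The Galois action}\label{galois}

Let $\gamma\in\Gamma$. As the simple roots are free, there is an affine map $\gamma_*$ of $\A$, with linear part $\gamma$, such that $\gamma_*D(u)=D(\gamma u)$ for $u\in U_\alpha$ and $\alpha$ simple. It is unique up to translation by $V_0$. The relation $\gamma_*(nx)=\gamma(n)\gamma_*(x)$ holds for $n\in T$ and for the reflections $m(u)$ with $u$ as above. So it holds for all $n\in N$, and by conjugation $\gamma_*D(u)=D(\gamma u)$ for all root elements.

By uniqueness, these maps define an action of $\Gamma$ on $\A/V_0$, which has a fixed point. We choose a lift of this point in $\A$ and take the maps $\gamma_*$ which fix it. This gives an action of $\Gamma$ on $\A$ and on $\ov\A$, the same as in \cite[6.2]{Ru17}.

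By \ref{unique}, applied to $G$ and to its Levi subgroups, $\gamma(\hP(x))=\hP(\gamma x)$. So $\Gamma$ acts on $\I_L$ and $\ov\I_L$, compatibly with its action on $G$. The maps of \ref{levi}a satisfy $\gamma\circ pr_{F^v}=pr_{\gamma F^v}\circ\gamma$.

\subsection{The relative apartment}\label{relap}

{\bf 1)} The hypothesis (TRQS) is used only through the classical theorem of tame descent. We refer to \cite[4.2]{BT84} for the extension $L/K'$, to \cite[5.1.2, 5.2.1]{Ru77} for $K'/K$, and to \cite{St11} for the existence of fixed points when the building is not complete.

\begin{itemize}
\item[(BT3)] Let $\g H$ be a connected reductive $K$-group, quasi-split over $K'$ and split over $L$, with a maximal $K$-split torus $\g S$. In the reduced building of $\g H(L)$, consider the apartments of the maximal tori which contain a maximal $K'$-split torus containing $\g S$. The $\Gamma$-fixed points of their union form a non empty affine subspace $B$ of one of them, directed by the image of $Y(\g S)\otimes\R$. This space $B$ is an apartment for a valuation of the relative root datum of $\g H(K)$. The normalizer of $\g S$ acts on it by restriction, and $D(u)$ is the set of points of $B$ fixed by $u$.
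\end{itemize}

{\bf 2)} Following \cite[6.5, 6.6]{Ru17}, consider the apartments $z\A$, with $z\in\g Z(L)$, such that $z\g Tz^{-1}$ contains a maximal $K'$-split torus of $\g Z$. We define $\KA$ as the set of $\Gamma$-fixed points in their union.

Let $\g H$ be $\g Z$ or $\g H_a$. By \ref{levi}b, $\g H(L)\A$ is an extended building of $\g H(L)$. It is the product of the reduced building and of an affine space, the quotient of $\A$ by the span of the coroots of $\g H$. On this second factor $\g H(L)$ acts by translations, its root groups act trivially, and $\Gamma$ acts affinely. So $\KA$ is the product of $B$ and of the $\Gamma$-fixed subspace of the second factor.

For $\g H=\g Z$, the space $B$ is a point. Hence $\KA$ is an affine subspace of some $z\A$, directed by $\KV$, on which $\g Z(K)$ acts by translations. For $\g H=\g H_a$ and $u\in V_a\setminus\{1\}$, we see that $u$ fixes exactly a half-space of $\KA$, and that $m(u)$ acts as the reflection in its boundary. These elements and $\g Z(K)$ generate $\KN$. So $\KN$ acts affinely on $\KA$, with the expected linear part.

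{\bf 3)} We now transport $\g T$, the root groups, the normed module and $\A$ by $z$, so that $\KA\subset\A$. The new apartment $\A$ need not be stable under $\Gamma$. The sets $\I_L$ and $\ov\I_L$ are unchanged. So are the groups $V_a$, and the maps $pr_{F^v}$ for $F^v$ meeting $\KV$, since $z\in M(F^v)$. We move the origin into $\KA$, which adds a constant to each $\varphi_\alpha$.

Let $a\in\KPhi$ and $u\in V_a$. Write $u=\prod_{\alpha\in\Phi_a}u_\alpha$ in a convex order, and ${}_K\alpha=d_\alpha a$. By (\ref{star}) and \ref{basic}b,d, the set of points of $\KA$ fixed by $u$ is $\{a+\Kphi_a(u)\ge0\}$, where
\begin{equation}\label{relval}
\Kphi_a(u)=\min_{\alpha\in\Phi_a}\varphi_\alpha(u_\alpha)/d_\alpha.
\end{equation}
This is the family of \cite[6.4]{Ru17}. Let $\mathscr M_K$ be the set of its walls. Let $\mathscr M_{L/K}$ be the set of traces on $\KA$ of the walls of $\A$ whose root restricts to an element of $\KPhi$. By (\ref{relval}), $\mathscr M_K\subset\mathscr M_{L/K}$.

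\begin{prop}\label{relative}
The family $\Kphi$ is a valuation of the root datum of $\g G(K)$, with apartment $\KA$. The space $E$, graded by the restrictions of the degrees to $\KV$ and endowed with the $\omega_x$ for $x\in\KA$, is a normed module for this root datum.
\end{prop}

\begin{proof}
As $D(u)$ is the fixed point set of $u$, we have $nD(u)=D(nun^{-1})$ for $n\in\KN$. Every relative root is conjugate to a simple root or to its double. So $m(u)$ is always the reflection in the wall of $u$, and (V2) follows. Axioms (V0), (V1), (V4), and (V3) for proportional roots, concern a single group $\g H_a$ after conjugation. They hold by (BT3).

Let $\{a,b\}$ be a prenilpotent pair of non proportional roots, $u\in V_{a,k}$ and $v\in V_{b,l}$. Choose $x\in\KA$ with $a(x)=-k$ and $b(x)=-l$. Then $x\in X([u,v])$. By the commutator axiom of root data and (R3), $[u,v]=u_1\cdots u_r$ with $u_i\in V_{c_i}$, where the roots $c_i=p_ia+q_ib$, with $p_i,q_i\in\Z_{>0}$, are in a convex order. We apply \ref{basic}d in $G$, with vectors $\xi_i\in\KV$. It shows that each $u_i$ fixes $x$, that is $\Kphi_{c_i}(u_i)\ge p_ik+q_il$. This is (V3).

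Axioms (N1) and (N3) are inherited from $G$. Let $n\in\KN$ and $x\in\KA$. As $nx\in\A$, we have $n=n_1p$ with $n_1\in N$ and $p\in\hP(x)$. The group $\hP(x)$ preserves $\omega_x$, so $\omega_{nx}(ne)=\omega_{n_1x}(n_1pe)=\omega_x(e)$. This is (N2).
\end{proof}

\subsection{The embedding of the bordered apartments}\label{embed}

Let ${}_K\ov\A$ be the bordered apartment of $\KA$, of the same type as $\ov\A$. To each vectorial facet $\phi$ of $\KPhi$ we attach a vector $\xi_\phi\in\phi$.

If $\phi$ is a face of $C_K$, we choose $\xi_\phi\in\phi$ on which the forms in $\Pi\setminus\Pi_{re}$ are positive. Then $\xi_\phi\in\ov{C_+}$. We put $\xi_{w\phi}=w\xi_\phi$ for $w$ in the relative Weyl group, and $\xi_\phi=-\xi_{-\phi}$ if $\phi$ is not positive. Let $F^v(\phi)$ be the facet of $V$ containing $\xi_\phi$. Its trace on $\KV$ is open in $\phi$, and $\langle F^v(\phi)\rangle\cap\KV=\langle\phi\rangle$. There is one exception: for the trivial facet in the injective type we take $\xi_\phi=0$, and we may do so in the strong type.

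So the formula
$$j(pr_\phi(x))=pr_{F^v(\phi)}(x)\qquad(x\in\KA)$$
defines an injective map $j:{}_K\ov\A\to\ov\A$. It is the embedding of \cite[6.8]{Ru17}. As a map to $\ov\I_L$ it is $\KN$-equivariant, by \ref{levi}a, since $\KN\subset N\g Z(L)$ and $\g Z(L)\subset P(F^v(\phi))$. By \ref{galois} its image is fixed by $\Gamma$, since $\Gamma$ fixes $\KA$ and $\xi_\phi$.

\begin{theo}[Rousseau]\label{main}
Let $\g G$ be an almost split Kac-Moody group over $K$ satisfying (TRQS), with the notations of \ref{sit} to \ref{embed}.

a) $\Kphi$ is a valuation of the root datum $(\g G(K),(V_a)_{a\in\KPhi},\g Z(K))$.

b) The groups $\hP_K(x)=\g G(K)\cap\hP(j(x))$, for $x\in{}_K\ov\A$, form a very good family of parahorics. Let $\I_K$ and $\ov\I_K$ be its hovel and its bordered hovel.

c) This family is compatible with every enclosure map $cl$ of $\KA$. The set $\I_K$ is an ordered affine hovel of type $(\KA,cl)$, on which $\g G(K)$ acts strongly transitively by vectorially Weyl automorphisms. In particular, for the maps $cl^{{}_K\Delta^r}_{L/K}$ and $cl^{{}_K\Delta^r}_{K}$ of \cite[6.6, 6.11]{Ru17}, it is a parahoric hovel in the sense of that article.

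d) The map $j$ has a unique $\g G(K)$-equivariant extension $\ov\I_K\to\ov\I_L$. This extension is injective and its image is fixed by $\Gamma$.

e) If $\omega$ is discrete, the walls of $\mathscr M_{L/K}$ or $\mathscr M_K$ with a given direction form a locally finite family.

f) Each wall of $\mathscr M_K$ bounds three half-apartments of $\I_K$ which meet pairwise in this wall. The chambers adjacent to a given chamber, along a panel in such a wall, are in bijection with a finite dimensional vector space over $\kappa$.
\end{theo}

\begin{proof}
Assertion a) is contained in \ref{relative}. By the same proposition, sections \ref{s2} and \ref{s3} apply to $\g G(K)$ and $\KA$. Let $Q$ be the family they provide on ${}_K\ov\A$. By \ref{hovel} and \ref{verygood}, it has all the properties stated in b) and c). The two maps named in c) are enclosure maps in the sense of \ref{encl}, because they are defined by sets of walls containing $\mathscr M_K$. We now prove d) for $Q$. This will show that $Q(x)$ is the fixer of $j(x)$ in $\g G(K)$, hence $Q=\hP_K$, and b) and c) will follow.

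d) Let $y=pr_\phi(\tilde y)$. Up to $\KN$, we may suppose that $\phi$ is a face of $\varepsilon C_K$ and that $F^v(\phi)$ is a face of $\varepsilon C_+$, for some sign $\varepsilon$. Put $M=M(F^v(\phi))$. A group $V_a$ lies in $M$ if $a(\phi)=0$, and in $U(F^v(\phi))$ if $a(\phi)>0$. So an element $u\in U_K(\varepsilon C_K)\subset U(\varepsilon C_+)$ has the same Levi component $u_M$ over $K$ and over $L$. The norms are the same too. Thus \ref{starbar}, applied over $L$ and over $K$, gives
\begin{equation}\label{compare}
u\,j(y)\in\ov\A\iff u\,j(y)=j(y)\iff\tilde y\in X(u_M)\iff u\in Q(y).
\end{equation}
An element $v$ of $Q(y)\cap U_K(-\varepsilon C_K)$ lies in $U_M(-\varepsilon C_+)$ and satisfies $\tilde y\in X(v)$, so it fixes $j(y)$. The group $\KN(y)$ fixes $j(y)$ too. By (P8), $Q(y)$ fixes $j(y)$. Hence $j$ extends uniquely to an equivariant map, and its image is fixed by $\Gamma$.

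Suppose now that $g\,j(x)=j(y)$, with $g\in\g G(K)$ and $x\in{}_K\ov\A$. By \ref{iwa} over $K$, we have $g=u^{-1}nh$ with $u\in U_K(\varepsilon C_K)$, $n\in\KN$ and $h\in G_K(x)\subset Q(x)$. Then $u\,j(y)=j(nx)\in\ov\A$. By (\ref{compare}), $u\in Q(y)$ and $j(nx)=j(y)$. So $nx=y$ and $gx=y$. This proves injectivity.

e) The set $\Phi_a$ is finite and $\omega(L^*)$ is discrete.

f) By \ref{thick}, we only have to study $V_{a,k}/V_{a,k+}$, and we may suppose $a$ simple. Write the elements of $V_a$ as products $\prod_{\alpha\in\Phi_a}x_\alpha(r_\alpha)$. The coordinates $r_\alpha$ with $d_\alpha=1$ define a homomorphism $\pi:V_a\to L^d$. Its kernel is $V_{2a}$, which is trivial if $2a$ is not a root.

For $r\in K^*$, the maximal split torus of the adjoint group of $\g H_a$ has a $K$-point at which $a$ takes the value $r$. This point normalizes $V_a$ and multiplies $r_\alpha$ by $r^{d_\alpha}$. So it multiplies $\pi$ by $r$ and, by (\ref{relval}), adds $\omega(r)$ to $\Kphi_a$. Hence $\Lambda=\pi(V_{a,k})$ and $\Lambda^+=\pi(V_{a,k+})$ are $\mathcal O$-modules, and $\g m\Lambda\subset\Lambda^+$. Elements of $\Lambda$ which are linearly independent in $\Lambda/\g m\Lambda$ are linearly independent over $K$. So $\Lambda/\Lambda^+$ is a finite dimensional vector space over $\kappa$.

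The other coordinates identify $V_{2a}$ with a $K$-subspace of some $L^{d'}$ \cite[3.17]{BoT65}. By the same argument, $V_{2a,2k}/V_{2a,2k+}$ is a finite dimensional vector space over $\kappa$. The chain of subgroups $V_{a,k+}\subset V_{a,k+}V_{2a,2k}\subset V_{a,k}$ shows that $V_{a,k}/V_{a,k+}$ is in bijection with the product of these two spaces.
\end{proof}

\end{document}
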